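\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,mathtools}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{theor}{Theorem}
\renewcommand{\thetheor}{\Alph{theor}}
\newtheorem*{conjecture*}{Conjecture}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Zp}{\Z_{(p)}}

\begin{document}
\title[Stirling numbers and $p$-adic zeta values]{Stirling numbers, $p$-adic zeta values, and the conjecture of Hong and Qiu}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Stirling number of the first kind $s(N,t)$ counts the permutations of $N$ letters with $t$ cycles. For $p$ an odd prime and $1\leq a\leq p-1$, Hong and Qiu conjectured a closed formula for the $p$-adic valuation of $s(ap^n,t)$. We prove the conjecture for every regular prime, and we show that it is false in general. Among the odd primes below $2^{31}$, it holds for the regular ones and for no others. These results come from a congruence, uniform in $t$, which identifies the leading $p$-adic term of $s(ap^n,t)$ with a value of the $p$-adic zeta function.
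\end{abstract}
\maketitle

\section{Introduction}

\subsection{Stirling numbers}
The (unsigned) \emph{Stirling numbers of the first kind} are the integers defined by
\[
x(x+1)\cdots(x+N-1)=\sum_{t}s(N,t)\,x^t.
\]
For example,
\[
s(N,1)=(N-1)!,\qquad s(N,2)=(N-1)!\sum_{j=1}^{N-1}\frac1j,\qquad s(N,N-1)=\binom N2.
\]
Up to a factorial, they are the elementary symmetric harmonic sums:
\begin{equation}
\label{defH}
H(X,j):=\sum_{1\leq i_1<\cdots<i_j\leq X}\frac{1}{i_1\cdots i_j}=\frac{s(X+1,j+1)}{X!}.
\end{equation}
Their divisibility by a prime $p$ is an old subject. The theorems of Wilson and Wolstenholme concern $s(p,1)$ and $s(p,2)$, and Glaisher \cite{Gla00} related the other numbers $s(p,t)$ to the Bernoulli numbers $B_r$. Howard \cite{How90} gave congruences of the same kind for $s(N,N-k)$ when $p\mid N$ and $k$ is at most about $2p$.

\subsection{Valuations}
Write $v$ for the $p$-adic valuation. No general formula is known for $v(s(N,t))$; already the case $t=2$ asks for the valuations of all harmonic numbers. Bounds, and exact values in special families, have been obtained by Lengyel \cite{Len15}, Komatsu and Young \cite{KY17}, Leonetti and Sanna \cite{LS17}, and Adelberg \cite{Ade18}. Qiu and Hong \cite{QH19} found the $2$-adic valuation of every entry in the row $N=2^n$. For odd $p$, they proposed the following formula.

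\begin{conjecture*}[Hong and Qiu \cite{HQ20}]
Let $p$ be an odd prime, and let $a,m,n,k$ be integers with
\begin{equation}
\label{range}
\begin{gathered}
1\leq a\leq p-1,\qquad 1\leq m\leq n,\\
2\leq k\leq a(p-1)p^{m-1}+1,\qquad k<ap^m.
\end{gathered}
\end{equation}
Write $k=\kappa+\epsilon$ with $\kappa$ even and $\epsilon\in\{0,1\}$, and let $h$ be the least non-negative residue of $\kappa$ modulo $p-1$. Then
\begin{equation}
\label{HQ}
\begin{split}
v\big(s(ap^n,ap^m-k)\big)={}&\frac{a(p^n-p^m)}{p-1}-(n-m)(ap^m-k)\\
&+m+\epsilon\big(m+v(k)\big)+T_k,
\end{split}
\end{equation}
where $T_k=-1-v(\kappa)$ if $h=0$, and $T_k=v(B_h)$ if $h\neq0$.
\end{conjecture*}

As $m$ and $k$ vary, $t=ap^m-k$ runs through all positive integers with $a-1\leq t\leq ap^n-2$, so the conjecture describes essentially the whole row. The paper \cite{HQ20} treats $n=1$, with only a lower bound when $h\neq 0$ and $p\mid B_h$, and contains partial results for $m=n$. The prime $p=3$ is the subject of separate work of Qiu and collaborators, and we claim no novelty in that case.

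\subsection{$p$-adic zeta values}
Our convention is $B_1=-1/2$, and from now on $p$ is odd. By the theorem of von Staudt and Clausen, $v(B_r)\geq-1$, and for even $r>0$ equality holds exactly when $p-1\mid r$. For even $r>0$ with $p-1\nmid r$, we put
\[
z(r):=(1-p^{r-1})\frac{B_r}{r}.
\]
Up to sign, this is the value at $1-r$ of the Kubota--Leopoldt $p$-adic zeta function. The numbers $z(r)$ are $p$-integral, and they satisfy Kummer's congruences (see \cite{Was97}, Chapter 5):
\begin{gather}
z\big(r+(p-1)i\big)\equiv z(r)\pmod{p^{v(i)+1}}\qquad(i\geq1),\label{K1}\\
z\big(r+2(p-1)\big)-2z\big(r+(p-1)\big)+z(r)\equiv0\pmod{p^2}.\label{K2}
\end{gather}
An \emph{irregular pair} is a pair $(p,h)$ with $h$ even, $2\leq h\leq p-3$, and $p\mid B_h$. A prime that belongs to no irregular pair is \emph{regular}.

\subsection{Results}
Our first result, restated below as Theorem \ref{thmreg}, is the positive half of the answer.

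\begin{theor}
Formula \eqref{HQ} holds whenever $(p,h)$ is not an irregular pair. In particular, the conjecture of Hong and Qiu is true for every regular prime.
\end{theor}

The negative half combines Theorem \ref{thmirr} and Proposition \ref{prop691}.

\begin{theor}
The conjecture is false for every irregular prime $p<2^{31}$: for all $1\leq a\leq p-1$ and $2\leq m\leq n$, there is a $k$ in the range \eqref{range} for which \eqref{HQ} fails. It also fails for $p=691$, $a=656$, $m=n=1$, $k=12$.
\end{theor}

The bound $2^{31}$ is the extent of published computations of Iwasawa invariants. The counterexample at $691$ does not rely on those computations, and can be checked by hand.

The reason for the failure when $m\geq2$ is that $T_k$ should involve $B_\kappa/\kappa$ in place of $B_h$. In Theorem \ref{thmmain} we prove the formula corrected in this way, up to an explicit precision, and we allow $a>p$ under a condition on digits.

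We pass from elementary symmetric sums to power sums, and expand the latter in $p$-adic zeta values. For harmonic sums this technique appears in \cite{Was98} and \cite{Ros19}, and \cite{Was98} is also used in \cite{HQ20}. The difficulty here is that $k$ may be nearly as large as $ap^m$, so that Newton's identities have large denominators and many terms of the same valuation. In Section \ref{secgen} we remove from the generating function an explicit factor that accounts for the denominators. In Section \ref{seceven} we show that the remaining sum of zeta values collapses to a single one. Section \ref{secodd} reduces odd $k$ to even $k$. The valuations are computed in Sections \ref{secval} and \ref{secirr}, and Section \ref{secharm} gives an application to the sums \eqref{defH}.

\section{The generating function}
\label{secgen}
In this section we rescale the row $N=ap^n$ and find its generating function modulo $p^{2m}$. Throughout, $a$ is a positive integer prime to $p$, we have $1\leq m\leq n$, and
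\[
N:=ap^n,\qquad L:=ap^m,\qquad M:=ap^{m-1},\qquad q:=p^{n-m}.
\]
Congruences between series are meant coefficientwise.

\subsection{Normalization}
\begin{definition}
For $k\in\Z$, the \emph{normalized Stirling number} is
\[
c_k:=\frac{L!}{N!}\,q^{L-k}\,s(N,L-k).
\]
It vanishes unless $1\leq L-k\leq N$.
\end{definition}

Repeated use of $v((pX)!)=X+v(X!)$ gives $v(N!/L!)=(N-L)/(p-1)$. Hence
\begin{equation}
\label{valnorm}
v\big(s(N,L-k)\big)=\frac{N-L}{p-1}-(n-m)(L-k)+v(c_k).
\end{equation}
The product of the integers $0<j<N$ with $q\nmid j$ is $N!/(q^LL!)$. Separating these from the multiples of $q$, we find
\begin{equation}
\label{geny}
\sum_k c_k\,y^{L-k}=\frac{L!}{N!}\prod_{j=0}^{N-1}(qy+j)=R(y)\prod_{j=0}^{L-1}(y+j),
\end{equation}
where
\begin{equation}
\label{defR}
R(y):=\prod_{\substack{0<j<N\\ q\nmid j}}\Big(1+\frac{qy}{j}\Big)=\prod_{l=1}^{n-m}\ \prod_{\substack{0<j<Lp^l\\ p\nmid j}}\Big(1+\frac{p^ly}{j}\Big).
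\end{equation}
With $x=1/y$, this reads
\begin{equation}
\label{genx}
\sum_k c_k\,x^k=E(x)R(1/x),\qquad E(x):=\prod_{j=0}^{L-1}(1+jx).
\end{equation}
In particular every $c_k$ is $p$-integral.

\subsection{The leading factor}
Bauer's congruence (\cite{HW}, Theorem 126) states that for $e\geq1$,
\[
\prod_{\substack{0<j<p^e\\ p\nmid j}}(x-j)\equiv(x^{p-1}-1)^{p^{e-1}}\pmod{p^e}.
\]
The maps $j\mapsto-j$ and $j\mapsto1/j$ permute the units modulo $p^e$. So for every positive multiple $X$ of $p^e$, we have
\begin{equation}
\label{bauer}
\prod_{\substack{0<j<X\\ p\nmid j}}(1+jx)\equiv\prod_{\substack{0<j<X\\ p\nmid j}}\Big(1+\frac xj\Big)\equiv(1-x^{p-1})^{X/p}\pmod{p^e}.
\end{equation}

\begin{proposition}
\label{proplead}
Modulo $p^m$ we have $E(x)\equiv(1-x^{p-1})^M$ and $R(y)\equiv1$. Consequently
\[
\sum_kc_k\,x^k\equiv(1-x^{p-1})^M\pmod{p^m}.
\]
\end{proposition}

\begin{proof}
Group the factors of $E$ according to $l=v(j)$. The factors with $l\geq m$ are congruent to $1$. The product of those with $l=0$ is congruent to $(1-x^{p-1})^M$, by \eqref{bauer}.

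For $1\leq l<m$, apply \eqref{bauer} with $X=L/p^l$ and $e=m-l$, and substitute $p^lx$ for $x$. The two sides of \eqref{bauer} have the same constant term, so the substitution raises the modulus to $p^m$. The product of the factors with $v(j)=l$ is therefore congruent modulo $p^m$ to
\[
\big(1-p^{l(p-1)}x^{p-1}\big)^{ap^{m-l-1}}.
\]
This is congruent to $1$ modulo $p^{l(p-1)+m-l-1}$, and the exponent is at least $m$ because $l(p-2)\geq1$.

In the same way, the inner product with index $l$ in \eqref{defR} is congruent modulo $p^{m+l}$ to $\big(1-(p^ly)^{p-1}\big)^{Lp^{l-1}}$, which is congruent to $1$ modulo $p^m$.
\end{proof}

\subsection{The first correction}
Define rational numbers $w_r$, for $r\neq0$, by the formal expansions
\[
\log\frac{E(x)}{(1-x^{p-1})^M}=\sum_{r>0}w_rx^r,\qquad \log R(y)=\sum_{r>0}w_{-r}y^r.
\]

\begin{proposition}
\label{proplin}
We have
\[
\sum_kc_k\,x^k\equiv(1-x^{p-1})^M\Big(1+\sum_{r\neq0}w_rx^r\Big)\pmod{p^{2m}}.
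\]
\end{proposition}

\begin{proof}
By Proposition \ref{proplead}, we can write $E(x)=(1-x^{p-1})^M(1+f(x))$ and $R(y)=1+g(y)$, where $f$ and $g$ have no constant term and have coefficients in $p^m\Zp$. Then
\[
(1+f(x))(1+g(1/x))\equiv1+f(x)+g(1/x)\pmod{p^{2m}}.
\]
Since $p$ is odd, $im-v(i)\geq2m$ for all $i\geq2$. It follows that $f\equiv\log(1+f)$ and $g\equiv\log(1+g)$ modulo $p^{2m}$. Now use \eqref{genx}.
\end{proof}

\section{Even indices}
\label{seceven}
When $p-1\mid k$, Proposition \ref{proplead} will be precise enough. In this section we treat the other even $k$, so we may assume $p\geq5$.

\subsection{Power sums}
\begin{lemma}
\label{lemw}
Let $r>0$ be even, with $p-1\nmid r$. Then
\[
w_r\equiv-L\,\frac{B_r}{r}\pmod{p^{2m}},\qquad v(w_{-r})\geq m+1+r-v(r).
\]
\end{lemma}

\begin{proof}
The series $\log(1-x^{p-1})$ has no term in $x^r$. So Faulhaber's formula gives
\[
-w_r=\frac1r\sum_{j=0}^{L-1}j^r=L\,\frac{B_r}{r}+\sum_{i=1}^r\binom{r-1}{i-1}\frac{B_{r-i}\,L^{i+1}}{i(i+1)}.
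\]
The term $i=1$ is divisible by $p^{2m}$, because $B_{r-1}$ is $0$ or $-1/2$. For $i\geq2$ and $p\geq5$ we have $v(i(i+1))\leq i-2$. The $i$-th term then has valuation at least $(i+1)m-1-(i-2)\geq2m$. This proves the first claim.

From \eqref{defR} we get
\[
-w_{-r}=\frac1r\sum_{l=1}^{n-m}p^{lr}\sum_{\substack{0<j<Lp^l\\ p\nmid j}}j^{-r}.
\]
Let $u$ be a primitive root modulo $p$. Multiplication by $u^{-r}$ does not change the inner sum modulo $p^{m+l}$, and $u^{-r}-1$ is a $p$-adic unit. So the inner sum is divisible by $p^{m+l}$, which proves the second claim.
\end{proof}

\subsection{Collapsing the sum}
Proposition \ref{proplin} and Lemma \ref{lemw} express $c_k$ in terms of the values $z(k-(p-1)i)$, with weights $\binom Mi$. The weight can be large $p$-adically only if $v(i)$ is large, and in that case Kummer's congruence is correspondingly strong. The two effects balance exactly.

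\begin{theorem}
\label{thmeven}
Let $k=h+(p-1)J$, where $J\geq0$ and $h$ is even with $2\leq h\leq p-3$. Put
\begin{equation}
\label{defmu}
\mu:=\min(m,\,h-1,\,p-h)\geq1.
\end{equation}
Then
\[
c_k\equiv(-1)^{J+1}\binom{M-1}{J}L\,\frac{B_k}{k}\pmod{p^{m+\mu}}.
\]
\end{theorem}

\begin{proof}
None of the integers $k-(p-1)i$ is zero, so Proposition \ref{proplin} gives
\[
c_k\equiv\sum_{i\geq0}(-1)^i\binom Mi w_{k-(p-1)i}\pmod{p^{2m}}.
\]

Suppose $i>J$, and put $r=(p-1)i-k\geq p-1-h$. If $p\mid r$, then $r-v(r)\geq p-1$. In all cases, then, $r-v(r)\geq p-1-h$, and Lemma \ref{lemw} gives $v(w_{-r})\geq m+p-h$. These terms vanish modulo $p^{m+\mu}$.

Suppose $i\leq J$, and put $r=k-(p-1)i\geq h$. Then $B_r/r\equiv z(r)$ modulo $p^{h-1}$, so $w_r\equiv-Lz(r)$ modulo $p^{m+\mu}$. We obtain
\[
c_k\equiv-L\sum_{i=0}^J(-1)^i\binom Mi z\big(k-(p-1)i\big)\pmod{p^{m+\mu}}.
\]
For $i\geq1$, the number $\binom Mi=\frac Mi\binom{M-1}{i-1}$ has valuation at least $m-1-v(i)$. Together with \eqref{K1}, this shows that
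\[
\binom Mi z\big(k-(p-1)i\big)\equiv\binom Mi z(k)\pmod{p^m}\qquad(0\leq i\leq J).
\]
To finish, we use the identity $\sum_{i=0}^J(-1)^i\binom Mi=(-1)^J\binom{M-1}{J}$ and the congruence $z(k)\equiv B_k/k$ modulo $p^\mu$.
\end{proof}

\section{Odd indices}
\label{secodd}
For odd $k$, the valuation of $c_k$ is usually at least $2m$, so Proposition \ref{proplin} cannot detect it. We use instead the symmetry $j\mapsto N-j$, a classical device which also appears in \cite{QH19,HQ20}. Here $p=3$ is allowed again.

\begin{proposition}
\label{propodd}
Let $k<L$ be odd, and put $t=L-k$. Then
\[
\frac{2c_k}{tL}\equiv c_{k-1}
\]
modulo $p^{2m}$ if $p\geq5$, and modulo $p^{2m-1}$ if $p=3$.
\end{proposition}

\begin{proof}
By \eqref{geny}, the polynomial $P(y):=\sum_jc_jy^{L-1-j}$ is a constant multiple of $\prod_{j=1}^{N-1}(y+j/q)$. Since $N/q=L$ and $N\equiv L\pmod2$, it satisfies
\[
P(-L-y)=(-1)^{L-1}P(y).
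\]
We compare the coefficients of $y^{t-1}$. As $k$ is odd, the result is
\[
2c_k=\sum_{i\geq1}(-1)^{i-1}\binom{t-1+i}{i}L^ic_{k-i}.
\]
Using $\binom{t-1+i}{i}=\frac ti\binom{t-1+i}{i-1}$, we rewrite this as
\[
\frac{2c_k}{tL}=c_{k-1}+\sum_{i\geq2}(-1)^{i-1}\binom{t-1+i}{i-1}\frac{L^{i-1}}{i}\,c_{k-i}.
\]
Proposition \ref{proplead} shows that $p^m\mid c_{k-2}$, because $k-2$ is odd. So the term $i=2$ has valuation at least $2m$. The term $i=3$ has valuation at least $2m-v(3)$. For $i\geq4$ we have $v(i)\leq i-3$, so the remaining terms have valuation at least $2m$.
\end{proof}

\section{The valuation formula}
\label{secval}

\subsection{The general statement}
Let $2\leq k<L$. As in the introduction, write $k=\kappa+\epsilon$ with $\kappa$ even and $\epsilon\in\{0,1\}$, and let $h$ be the least non-negative residue of $\kappa$ modulo $p-1$. We define an integer $\tau$ by
\begin{equation}
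\label{deftau}
\begin{split}
v\big(s(N,L-k)\big)={}&\frac{N-L}{p-1}-(n-m)(L-k)\\
&+m+\epsilon\big(m+v(L-k)\big)+\tau.
\end{split}
\end{equation}

\begin{theorem}
\label{thmmain}
Put $J=\lfloor(\kappa-1)/(p-1)\rfloor$, and assume that
\begin{equation}
\label{digits}
p\nmid\binom{M-1}{J}.
\end{equation}
\begin{enumerate}
\item If $h=0$, then $\tau=v(B_\kappa/\kappa)=-1-v(\kappa)$.
\item If $h\neq0$ and $\mu$ is given by \eqref{defmu}, then
\[
\min(\tau,\mu)=\min\big(v(B_\kappa/\kappa),\mu\big).
\]
\end{enumerate}
Condition \eqref{digits} holds throughout the range \eqref{range}.
\end{theorem}

\begin{proof}
Put $c=c_k$ if $k$ is even, and $c=2c_k/((L-k)L)$ if $k$ is odd. Comparing \eqref{valnorm} with \eqref{deftau}, we see that $v(c)=m+\tau$. By Proposition \ref{propodd}, $c\equiv c_\kappa$ modulo $p^m$, and also modulo $p^{2m}$ if $p\geq5$.

Suppose $h=0$, so that $\kappa=(p-1)(J+1)$. Proposition \ref{proplead} gives
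\[
c\equiv\pm\binom{M}{J+1}=\pm\frac{M}{J+1}\binom{M-1}{J}\pmod{p^m}.
\]
The right side has valuation $m-1-v(\kappa)$, which is less than $m$. This proves (1).

Suppose $h\neq0$. Then $p\geq5$ and $\kappa=h+(p-1)J$. By Theorem \ref{thmeven}, $c$ is congruent modulo $p^{m+\mu}$ to a unit times $p^mB_\kappa/\kappa$. This proves (2).

In the range \eqref{range} we have $\kappa\leq(p-1)M$, so $0\leq J\leq M-1$. The base $p$ digits of $M-1=ap^{m-1}-1$ are $a-1,p-1,\ldots,p-1$, and each is at least the corresponding digit of $J$. Lucas's theorem now gives \eqref{digits}.
\end{proof}

\subsection{Regular pairs}
\begin{theorem}
\label{thmreg}
In the range \eqref{range}, formula \eqref{HQ} holds if $h=0$, and it holds if $h\neq0$ and $p\nmid B_h$.
\end{theorem}

\begin{proof}
The integers $k$ and $L-k$ lie strictly between $0$ and $p^{m+1}$, and their sum is divisible by $p^m$. Hence $v(L-k)=v(k)$, and \eqref{HQ} is the assertion $\tau=T_k$.

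If $h=0$, this is Theorem \ref{thmmain}(1). If $h\neq0$ and $p\nmid B_h$, then $v(B_\kappa/\kappa)=0$ by \eqref{K1}. Since $\mu\geq1$, Theorem \ref{thmmain}(2) gives $\tau=0=T_k$.
\end{proof}

As an illustration, take $p=5$, $a=2$ and $m=n=1$. The theorem says that $v(s(10,10-k))=1+\epsilon(1+v(k))+T_k$, in agreement with the following table.
{\small
\[
\begin{array}{c|cccccccc}
k&2&3&4&5&6&7&8&9\\\hline
s(10,10-k)&870&9450&63273&269325&723680&1172700&1026576&362880\\
T_k&0&0&-1&-1&0&0&-1&-1\\
\text{valuation}&1&2&0&2&1&2&0&1
\end{array}
\]
}

\section{Irregular pairs}
\label{secirr}
In this section $(p,h)$ is an irregular pair. Since $B_2=1/6$, we have $h\geq4$. We work in the range \eqref{range}, with $\kappa\equiv h$ modulo $p-1$. The conjecture predicts that $\tau$ always has the same value $v(B_h)$.

\subsection{The case $m\geq2$}
We call the pair $(p,h)$ \emph{non-degenerate} if
\[
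z(h+p-1)\not\equiv z(h)\pmod{p^2}.
\]
Equivalently, the corresponding branch of the $p$-adic zeta function has Iwasawa $\lambda$-invariant $1$. The computations of Hart, Harvey and Ong \cite{HHO17} show that every irregular pair with $p<2^{31}$ has this property.

\begin{theorem}
\label{thmirr}
Let $(p,h)$ be a non-degenerate irregular pair. There is an integer $i_0$ with the following property. If $m\geq2$ and $\kappa=h+(p-1)i$, then
\[
\tau=1\ \text{ for }i\not\equiv i_0\pmod p,\qquad\tau\geq2\ \text{ for }i\equiv i_0\pmod p.
\]
For all $1\leq a\leq p-1$ and $2\leq m\leq n$, both cases occur in the range \eqref{range}, so \eqref{HQ} fails for some $k$.
\end{theorem}

\begin{proof}
By \eqref{K2} and induction on $i$,
\[
z\big(h+(p-1)i\big)\equiv z(h)+i\,\big(z(h+p-1)-z(h)\big)\pmod{p^2}.
\]
Here $p\mid z(h)$, and the coefficient of $i$ has valuation exactly $1$ by \eqref{K1} and non-degeneracy. So $v(B_\kappa/\kappa)=v(z(\kappa))$ is at least $2$ for $i$ in one residue class $i_0$ modulo $p$, and equals $1$ for all other $i$. We have $m\geq2$, $h-1\geq3$ and $p-h\geq3$, so $\mu\geq2$. The first claim now follows from Theorem \ref{thmmain}(2).

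Because $M\geq p$, the values $k=h+(p-1)i$ with $0\leq i\leq p-1$ all satisfy \eqref{range}. Hence $\tau$ takes at least two values, and they cannot both equal $v(B_h)$.
\end{proof}

For instance, $v_{37}(B_{32})=1$, while $37^2$ divides $B_{284}/284$ (see \cite{Kel07}), and $284=32+36\cdot7$. Taking $a=1$, $m=n=2$ and $k=284$, we find that $37^4$ divides $s(1369,1085)$. The conjecture predicts valuation $3$.

\begin{remark}
When $v(B_\kappa/\kappa)\geq\mu$, Theorem \ref{thmmain} gives only the inequality $\tau\geq\mu$. We do not determine $\tau$ in these cases.
\end{remark}

\subsection{The case $m=1$}
Replacing $B_h$ by $B_\kappa/\kappa$ does not repair the conjecture in every case, because products of two zeta values can compete with the linear term. This already happens for $k=h$. Put
\[
C_h:=\frac12\sum_{\substack{i+j=h\\ i,j\geq2\text{ even}}}\frac{B_i}{i}\,\frac{B_j}{j}.
\]

\begin{proposition}
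\label{prop691}
For every irregular pair $(p,h)$ and every $a\geq1$,
\begin{equation}
\label{second}
s(ap,ap-h)\equiv ap^2\Big(aC_h-\frac{B_h}{hp}\Big)\pmod{p^3}.
\end{equation}
In particular, for $N=656\cdot691$ we have $v_{691}(s(N,N-12))\geq3$, whereas \eqref{HQ} gives the value $2$.
\end{proposition}

\begin{proof}
Let $S_r(X)=B_rX+\frac r2B_{r-1}X^2+\cdots$ be the polynomial whose value at a positive integer $X$ is $\sum_{j=0}^{X-1}j^r$. For such $X$, the number $s(X,X-h)$ is the coefficient of $x^h$ in
\[
\prod_{j=0}^{X-1}(1+jx)=\exp\Big(\sum_{r\geq1}(-1)^{r-1}S_r(X)\frac{x^r}{r}\Big).
\]
This coefficient is a polynomial in $X$, and it lies in $\Zp[X]$ because $h\leq p-3$. Since $h\geq4$ and $B_r=0$ for odd $r\geq3$, the polynomial is congruent modulo $X^3$ to
\[
-\frac{B_h}{h}X+C_hX^2.
\]
Setting $X=ap$ gives \eqref{second}.

The values of $B_r/r$ for $r=2,4,\ldots,12$ are
\[
\frac1{12},\quad-\frac1{120},\quad\frac1{252},\quad-\frac1{240},\quad\frac1{132},\quad-\frac{691}{32760}.
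\]
We compute
\[
32760\,C_{12}=\frac{455}{22}+\frac{91}{80}+\frac{65}{252}=\frac{1223963}{55440}\equiv\frac{202}{160}\equiv79\pmod{691}.
\]
So for $(p,h)=(691,12)$, the quantity in parentheses in \eqref{second} is congruent to $(79a+1)/32760$ modulo $691$. Finally, $79\cdot656+1=75\cdot691$.
\end{proof}

\section{An application to harmonic sums}
\label{secharm}
Leonetti and Sanna \cite{LS17} conjectured that for fixed $p$ and $j$, there is a constant $c>0$ with $v(H(X,j))<-c\log X$ for all large $X$. Along the sequence $X=p^n-1$, Theorem \ref{thmreg} gives a sharp bound that is uniform in $j$.

\begin{theorem}
Let $p\geq5$ be a regular prime, and let $n\geq1$. Then
\[
\max_{1\leq j\leq p^n-1}v\big(H(p^n-1,j)\big)=3-n.
\]
\end{theorem}

\begin{proof}
Put $N=p^n$, $t=j+1$, and $\ell_m=(p^m-1)/(p-1)$. Since $p\geq5$, we have $\ell_m\geq5m-4$. By \eqref{defH},
\[
v\big(H(N-1,j)\big)=v\big(s(N,t)\big)-\ell_n+n.
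\]
If $t\geq N-1$, then $v(s(N,t))\leq n$, and the right side is at most $4-3n\leq3-n$.

Otherwise, let $m\geq1$ be minimal with $t\leq p^m-2$. Then $k=p^m-t$ satisfies \eqref{range} with $a=1$. We have $t\geq2$, $v(k)\leq m-1$ and $T_k\leq0$, so Theorem \ref{thmreg} gives
\begin{align*}
v\big(H(N-1,j)\big)&=n-\ell_m-(n-m)t+m+\epsilon\big(m+v(k)\big)+T_k\\
&\leq5m-1-\ell_m-n\\
&\leq3-n.
\end{align*}
For $j=1$ we have $m=1$, $k=p-2$, $\epsilon=1$ and $T_k=0$, and both inequalities are equalities.
\end{proof}

\end{document}
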